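# A short proof of unique continuation for stochastic parabolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of X. Zhang's unique continuation theorem for stochastic parabolic equations with variable coefficients. It uses no Carleman estimate and no change of coordinates. We multiply the solution by a shrinking Gaussian of variance $\tau$ and follow one Rayleigh quotient. This quotient grows at most like $\tau^{-\kappa}$ with $\kappa<2$, whereas vanishing near the centre of the Gaussian forces it to be at least of order $\tau^{-2}$. The argument needs the solution to vanish on an open set at only one time.

## 1. Introduction

### Setting and results

Let $G\subset\mathbb R^n$ be open and connected, let $T>0$, and let $w$ be a real Brownian motion on a complete filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$. Consider

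$$dz=(Lz+a\cdot\nabla z+bz)\,dt+cz\,dw\quad\text{in }(0,T)\times G,\qquad Lz=\operatorname{div}(A\nabla z).\tag{1}$$

We assume the following for every open $U\Subset G$.

* The matrix $A=(A_{ij}(t,x))$ is deterministic, symmetric and uniformly positive definite on $(0,T)\times U$. The functions $A,\partial_tA,\nabla A,\nabla^2A$ are bounded there.
* The coefficients $a,b,c$ are adapted, and $a,b,c,\nabla c$ are bounded on $\Omega\times(0,T)\times U$.
* The process $z$ is adapted, belongs to $L^2(\Omega;C([0,T];L^2(U)))\cap L^2(\Omega\times(0,T);H^1(U))$, and satisfies (1) in the weak sense.

No boundary condition is imposed. These assumptions hold in the setting of [1], where $G$ is bounded with $C^2$ boundary and $A_{ij}\in W^{1,\infty}(0,T;W^{2,\infty}_{\rm loc}(G))$. Let $G_0\subset G$ be open and nonempty.

**Theorem 1 (Zhang [1]).** *If $z=0$ in $(0,T)\times G_0$ almost surely, then $z=0$ in $(0,T)\times G$ almost surely.*

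We prove a stronger statement.

**Theorem 2.** *Let $t_0\in(0,T]$. If $z(t_0)=0$ in $G_0$ almost surely, then $z(t_0)=0$ in $G$ almost surely.*

Theorem 1 follows at once. By path continuity, its hypothesis gives the hypothesis of Theorem 2 at every $t_0$. Apply Theorem 2 at all rational times and use path continuity again.

### Previous proofs

Zhang's proof starts from a pointwise weighted inequality quoted from Tang and Zhang [2], and derives from it a Carleman estimate with two large parameters. It then flattens the boundary of $G_0$, applies a partial Holmgren transform, obtains vanishing at the midpoint of the time interval, and iterates in time.

Liao and Lü [3] treat $C^{1,2}$ leading coefficients and assume only infinite-order vanishing along a segment $(0,T)\times\{x_0\}$. They use a more general weighted identity, a Carleman estimate with a singular weight, and a three-cylinder inequality.

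Results at a single time are known for the Laplacian. Lü and Yin [4] proved Theorem 2 for $A=\mathrm{Id}$ and $a=0$ by a frequency function; see also [5]. Their argument uses exact identities for the backward heat kernel and a Gaussian Hardy-type inequality, and it does not cover Theorem 1. Liao and Lü [6] obtained strong unique continuation at one time for $A=\mathrm{Id}$, with a gradient term and smoother lower-order coefficients, by another Carleman estimate. For deterministic equations with variable coefficients, see [7].

### What is new and what is borrowed

The contribution is a proof of Theorem 1, at full strength, from one integration-by-parts estimate (Lemma 1) and one completed square (Lemma 2). It avoids all the steps of [1] and [3] listed above. The only outside tools are Itô's product rule, Gronwall's inequality and basic properties of mollifiers. The justification for weak solutions is included. To my knowledge, Theorem 2 is also new for variable $A$.

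The following ideas are borrowed.

* Differentiating a Rayleigh quotient is the method of Bardos and Tartar [8]. The Gaussian weight is used by Poon [9].
* Splitting the conjugated operator into symmetric and skew parts in this computation appears in [10, 11].
* Buffe and Phung [12] flatten the weight to get a growth exponent below $2$ for the deterministic heat equation; see also [13].
* Lü and Yin [4] take expectations separately in the numerator and denominator, and argue by contradiction on a short time interval.

Two observations make the proof short. First, once the Gaussian is flat enough, crude bounds on $A$ suffice on any ball, so neither the weight nor the coordinates need to be adapted to $A$. Second, the numerator of the quotient contains a potential of size $|x|^2/\tau^2$, so a growth exponent below $2$ is already a contradiction. This removes both the logarithmic convexity and interpolation steps of [11, 12] and the Hardy-type inequality of [4].

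## 2. The weight

Fix a ball $B=B_{2r}$ with $\overline B\subset G$, and take its centre as the origin. Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $\mathbb L^2=L^2(\Omega\times\mathbb R^n)$, so that **both include the expectation**. Put $\mathbb H^k=L^2(\Omega;H^k(\mathbb R^n))$. We call $\phi$ *smooth* if it belongs to every $\mathbb H^k$ and is supported in a fixed compact subset of $B$.

Choose $\nu\in(0,1]$ with $A\ge\nu\,\mathrm{Id}$ on $[0,T]\times B$, and set

$$X=Ax,\qquad p=Ax\cdot x\ \ge\nu|x|^2,\qquad K\phi=2X\cdot\nabla\phi+(\operatorname{div}X)\phi .$$

Let $\phi$ be smooth. Since $\phi K\phi=\operatorname{div}(\phi^2X)$, every Lipschitz function $\sigma(x)$ satisfies

$$(\sigma\phi,K\phi)=-\big((X\cdot\nabla\sigma)\phi,\phi\big).\qquad\text{In particular, }(\phi,K\phi)=0.\tag{2}$$

Next consider $-(L\phi,K\phi)=(A\nabla\phi,\nabla K\phi)$. Write $\phi_i=\partial_i\phi$ and sum over repeated indices. The only term with second derivatives of $\phi$ is $2A_{ij}X_k\phi_i\phi_{jk}=A_{ij}X_k\,\partial_k(\phi_i\phi_j)$. Integrating it by parts gives

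$$-(L\phi,K\phi)=\mathbb E\int\Big[2A_{ij}(\partial_jX_k)\phi_i\phi_k-X_k(\partial_kA_{ij})\phi_i\phi_j+A_{ij}(\partial_j\operatorname{div}X)\phi_i\phi\Big]dx .$$

All the coefficients on the right are bounded. Also, $X$ and $\nabla p$ are $O(|x|)$ on $B$. Hence there is $C_0\ge1$, depending only on $A$ and $B$, such that

$$|(\partial_tA\,\nabla\phi,\nabla\phi)|+2|(L\phi,K\phi)|\le C_0\big[(A\nabla\phi,\nabla\phi)+\|\phi\|^2\big],\tag{3}$$

$$p+|\partial_tp|+2|X\cdot\nabla p|\le C_0|x|^2\quad\text{on }(0,T)\times B.\tag{4}$$

Fix, once and for all,

$$M=\frac{4C_0}{\nu},\qquad \kappa=2-\frac{\nu}{M}\in(1,2),\qquad q=\frac M2|x|^2-p .$$

By (4), we have $|x|^2\le q\le M|x|^2$ on $B$.

Let $I=[t_1,t_0]\subset(0,T]$ with $0<M(t_0-t_1)\le\frac12$, and let $0<h\le\frac12$. For $t\in I$ define

$$\tau=h+M(t_0-t)\in(0,1],\qquad \theta=e^{-|x|^2/(2\tau)} .$$

If $v=\theta u$, then $\theta\nabla u=(\nabla+x/\tau)v$, and therefore $\theta Lu=Lv+\tau^{-1}Kv+\tau^{-2}pv$. Since $\partial_t\theta=-\frac M2\tau^{-2}|x|^2\theta$, we obtain

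$$(\partial_t\theta)u+\theta Lu=Pv,\qquad\text{where}\quad P=-S+\tau^{-1}K,\quad S=-L+\tau^{-2}q .\tag{5}$$

The quadratic form of $S$ is

$$D(\phi)=(A\nabla\phi,\nabla\phi)+\tau^{-2}(q\phi,\phi)\ \ge\ \nu\|\nabla\phi\|^2+\tau^{-2}\|x\phi\|^2 .\tag{6}$$

It depends on $t$. Let $\dot D(\phi)$ denote its time derivative with $\phi$ held fixed.

**Lemma 1.** *For almost every $t\in I$ and all smooth $\phi$,*

$$R(\phi):=\dot D(\phi)+2\tau^{-1}(S\phi,K\phi)\le\tau^{-1}\big[\kappa M\,D(\phi)+C_0\|\phi\|^2\big].$$

*Proof.* By (2) and $\tau'=-M$,

$$R(\phi)=(\partial_tA\,\nabla\phi,\nabla\phi)-2\tau^{-1}(L\phi,K\phi)+\tau^{-3}\big((2Mq+\tau\partial_tq-2X\cdot\nabla q)\phi,\phi\big).$$

By (3), $\tau\le1$ and $C_0\le\kappa M$, the first two terms add up to at most

$$\tau^{-1}\big[\kappa M(A\nabla\phi,\nabla\phi)+C_0\|\phi\|^2\big].$$

For the third term, (4) gives

$$\tau\partial_tq-2X\cdot\nabla q=-2Mp-\tau\partial_tp+2X\cdot\nabla p\le(C_0-2M\nu)|x|^2\le-M\nu|x|^2\le-\nu q .$$

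Since $2M-\nu=\kappa M$, the third term is at most $\kappa M\tau^{-3}(q\phi,\phi)$. ∎

## 3. The Rayleigh quotient

**Lemma 2.** *Let $v\in C(I;\mathbb L^2)\cap L^2(I;\mathbb H^1)$, $f\in L^2(I;\mathbb L^2)$ and $g\in L^2(I;\mathbb H^1)$ be adapted and supported in a fixed compact subset of $B$. Suppose that*

$$dv=(Pv+f)\,dt+g\,dw\tag{7}$$

*in the weak sense, that $v(t_1)\in\mathbb H^1$, and that $\|v(t)\|>0$ for all $t\in I$. Then, for every $t\in I$, we have $v(t)\in\mathbb H^1$, and $N=\tau^\kappa D(v)/\|v\|^2$ satisfies*

$$N(t)\le N(t_1)+\int_{t_1}^t\Big(C_0+\tau^\kappa\,\frac{\|f\|^2+D(g)}{\|v\|^2}\Big)ds .\tag{8}$$

*Proof. Smooth case.* Suppose first that $v(t_1)\in\mathbb H^k$ and $Pv+f,\ g\in L^2(I;\mathbb H^k)$ for all $k$. Apply Itô's product rule at each $x$, take expectations, and integrate in $x$. The functions $\|v\|^2$ and $D(v)$ are absolutely continuous in time. Using $(v,Kv)=0$, we get

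$$\frac d{dt}\|v\|^2=2(v,f-Sv)+\|g\|^2,\qquad \frac d{dt}D(v)=2(Sv,f-Sv)+R(v)+D(g).$$

Put $\mu=D(v)/\|v\|^2\ge0$ and $y=Sv-\mu v$. Then $(y,v)=0$, so $(y,Sv)=\|y\|^2$. The quotient rule gives

$$\begin{aligned}\|v\|^2\mu'&=2(y,f)-2\|y\|^2+R(v)+D(g)-\mu\|g\|^2\\&\le\|f\|^2+D(g)+R(v).\end{aligned}$$

By Lemma 1,

$$N'=\tau^\kappa\Big(\mu'-\frac{\kappa M}{\tau}\mu\Big)\le C_0\tau^{\kappa-1}+\tau^\kappa\,\frac{\|f\|^2+D(g)}{\|v\|^2}.$$

Since $\tau^{\kappa-1}\le1$, integration gives (8).

*General case.* Let $J_\varepsilon$ be convolution in $x$ with a standard mollifier $\rho_\varepsilon$. Then $J_\varepsilon v$ solves (7) with data

$$f_\varepsilon=J_\varepsilon f+(J_\varepsilon P-PJ_\varepsilon)v,\qquad g_\varepsilon=J_\varepsilon g .$$

We claim that $f_\varepsilon\to f$ in $L^2(I;\mathbb L^2)$. This is Friedrichs' lemma [14], and we recall its proof. The lower-order part of $P$ is bounded from $H^1$ to $L^2$, so only $L$ needs attention. Fix $(\omega,t)$, let $\psi=\partial_jv$, and let $\alpha$ be a bounded Lipschitz extension of $A_{ij}(t,\cdot)|_B$ to $\mathbb R^n$. The corresponding term of $(J_\varepsilon L-LJ_\varepsilon)v$ is

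$$\partial_i\big(J_\varepsilon(\alpha\psi)-\alpha J_\varepsilon\psi\big)(x)=\int\partial_i\rho_\varepsilon(x-\xi)\,\big(\alpha(\xi)-\alpha(x)\big)\psi(\xi)\,d\xi-(\partial_i\alpha\,J_\varepsilon\psi)(x).$$

Its $L^2$ norm is at most $C\|\psi\|_{L^2}$, because $\int|\xi||\nabla\rho_\varepsilon(\xi)|\,d\xi$ does not depend on $\varepsilon$. For $\psi\in C_c^\infty$ it tends to $0$, since $J_\varepsilon(\alpha\psi)$ and $\alpha J_\varepsilon\psi$ both tend to $\alpha\psi$ in $H^1$. By density it tends to $0$ for every $\psi\in L^2$. Dominated convergence in $(\omega,t)$ proves the claim.

Moreover, $g_\varepsilon\to g$ in $L^2(I;\mathbb H^1)$ and $J_\varepsilon v(t_1)\to v(t_1)$ in $\mathbb H^1$. Since $v(I)$ is compact in $\mathbb L^2$, we also have $\|J_\varepsilon v\|\to\|v\|$ uniformly on $I$.

Thus the smooth case applies to $J_\varepsilon v$ for small $\varepsilon$, and the right side of (8) converges. By (6), $J_\varepsilon v(t)$ stays bounded in $\mathbb H^1$ for each $t$. Hence $v(t)\in\mathbb H^1$, so $J_\varepsilon v(t)\to v(t)$ in $\mathbb H^1$, and the left side converges too. ∎

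## 4. Proof of Theorem 2

**Claim.** *Let $\overline{B_{2r}(x_0)}\subset G$. If $z(t_0)=0$ almost surely in $B_\delta(x_0)$ for some $\delta>0$, then $z(t_0)=0$ almost surely in $B_r(x_0)$.*

*Proof.* Take $x_0=0$, use the notation of Section 2, and suppose the conclusion fails. The function $t\mapsto\mathbb E\int_{B_r}z(t)^2dx$ is continuous, and it is positive at $t_0$. So we can choose $t_1\in(0,t_0)$ and $m>0$ with $M(t_0-t_1)\le\frac12$ and

$$\mathbb E\int_{B_r}z(t)^2\,dx\ge m\quad\text{for all }t\in I=[t_1,t_0].$$

We also require $\mathbb E\|z(t_1)\|^2_{H^1(B)}<\infty$, which holds for almost every $t_1$. Below, $C$ denotes constants **independent of $h$**.

Take $\chi\in C_c^\infty(B)$ with $\chi=1$ on $B_r$, and put $v=\theta\chi z$. The factor $\theta\chi$ is smooth and deterministic. By (1), (5) and the product rule, $v$ solves (7) with

$$f=a\cdot\Big(\nabla v+\frac x\tau v\Big)+bv+\theta F,\qquad g=cv,$$

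where

$$F=-2A\nabla\chi\cdot\nabla z-(L\chi+a\cdot\nabla\chi)z .$$

The function $F$ belongs to $L^2(I;\mathbb L^2)$, does not depend on $h$, and vanishes on $B_r$. The weight $\theta^2$ is at least $e^{-r^2/\tau}$ on $B_r$ and at most $e^{-r^2/\tau}$ outside it. Therefore

$$\|v\|^2\ge m\,e^{-r^2/\tau}>0,\qquad \|\theta F\|^2\le e^{-r^2/\tau}\|F\|^2 .$$

By (6) and the bounds on $a,b,c,\nabla c$,

$$\|f\|^2+D(g)\le C\big(D(v)+\|v\|^2+\|\theta F\|^2\big).$$

Lemma 2 now gives

$$N(t)\le N(t_1)+C\int_{t_1}^t\Big(1+N+\frac{\|F\|^2}{m}\Big)ds,\qquad t\in I .$$

We have $N(t_1)\le C$, because $\tau(t_1)$ stays in the fixed interval $[M(t_0-t_1),1]$. Gronwall's inequality yields $N(t_0)\le C$.

On the other hand, $\tau(t_0)=h$ and $v(t_0)$ vanishes on $B_\delta$. By (6),

$$C\ \ge\ N(t_0)\ \ge\ h^{\kappa-2}\,\frac{\|x\,v(t_0)\|^2}{\|v(t_0)\|^2}\ \ge\ \delta^2h^{\kappa-2}.$$

Since $\kappa<2$, this is false for small $h$. The claim follows. ∎

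Let $Z$ be the set of points of $G$ having a neighbourhood on which $z(t_0)=0$ almost surely. It is open and contains $G_0$. Given $x\in G\cap\overline Z$, choose $r$ with $\overline{B_{3r}(x)}\subset G$ and a point $x_0\in Z\cap B_r(x)$. The claim gives $x\in B_r(x_0)\subset Z$. So $Z$ is also closed in $G$, and $Z=G$ by connectedness. Countably many of these neighbourhoods cover $G$, so $z(t_0)=0$ in $G$ almost surely. This proves Theorem 2, and with it Theorem 1. ∎
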